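\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sE{\mathscr E}
\def\sF{\mathscr F}
\def\sA{\mathscr A}
\def\sB{\mathscr B}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\bP{\mathbb P}
\def\bE{\mathbb E}
\def\bR{\mathbb R}
\def\bC{\mathbb C}
\def\bD{\mathbb D}
\def\bQ{\mathbb Q}
\def\eps{\varepsilon}
\def\rp{\mathrm p}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esslim}{ess\,lim}

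\begin{document}

\title[On domination for positive semigroups]{On domination for positive semigroups and semi-Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Ying proved that a quasi-regular Dirichlet form dominated by another Dirichlet form is obtained from it by killing. We extend this theorem to semigroups satisfying $|S_tf|\le T_t|f|$, without quasi-regularity, a sector condition, or positivity of $S$. If $T$ comes from a Borel right process, every positive $S$ is given by an exact multiplicative functional. Every continuous complex $S$ is given, after a measurable change of gauge, by a right continuous multiplicative functional with values in the unit disc. The gauge is necessary. Through an $h$-transform, these results apply to every positive $C_0$-semigroup $T$ on $L^p$ of a standard measure space. When $T$ comes from a quasi-regular semi-Dirichlet form, we show that every positive dominated $C_0$-semigroup does too, and we classify the resulting forms. As an application, we obtain a converse of the diamagnetic inequality.
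\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T_t=e^{t\Delta/2}$ be the heat semigroup on $L^2(\bR^n)$. There are two classical ways to produce a semigroup $(S_t)$ that is \emph{dominated} by it, in the sense that
\begin{equation}\label{eq:dom}
|S_tf|\le T_t|f|\quad\text{a.e.},\qquad t>0.
\end{equation}
One is absorption, by a Dirichlet condition or a positive potential. The other is a magnetic field, for which \eqref{eq:dom} is the diamagnetic inequality (see \cite{BHL00}, and \cite{H14} for other symmetric processes). Both attach to each Brownian path a weight of modulus at most one. One may ask whether all solutions of \eqref{eq:dom} arise in this way, and the question makes sense for any positive semigroup $T$.

On the analytic side, Ouhabaz \cite{O96} characterized \eqref{eq:dom} when both semigroups come from forms; see also \cite{MVV05}. Arora, Chill and Djida \cite{ACD} represented the difference of the two forms by a measure, for real self-adjoint semigroups under a regularity assumption. On the probabilistic side, Meyer \cite{M62} showed that semigroups of positive kernels lying \emph{everywhere} below a transition function come from multiplicative functionals. Ying \cite{Y96} related this to the subordination of Dirichlet forms.

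The closest earlier result is that of Li and Ying \cite[Theorems~4.4 and 5.1]{LY24}. They assume that $T$ and $S$ both come from non-symmetric Dirichlet forms and that the form of $S$ is quasi-regular. They conclude that $S$ is obtained by killing a process associated with $T$, if necessary on a larger state space, and they express its form through a bivariate Revuz measure. Their earlier paper \cite{LY15} treats killing for semi-Dirichlet forms and gives a sufficient condition for the subprocess to satisfy the sector condition.

The purpose of this paper is to remove all of these assumptions, including the positivity of $S$. Let $T$ be the semigroup of a Borel right process $X$. Our main result, Theorem~\ref{thm:main}, states that the semigroups that satisfy \eqref{eq:dom} and are continuous for $t>0$ are exactly those of the form
\begin{equation}\label{eq:main}
S_tf(x)=g(x)\,\bE_x\big[M_t\,(\bar gf)(X_t)\big]\quad\text{for a.e. }x.
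\end{equation}
Here $g$ is a Borel function of modulus one, called a \emph{gauge}, and $M$ is a right continuous multiplicative functional with values in the closed unit disc. Thus $|M|$ kills the process and $M/|M|$ is a phase carried along the path. If $S$ is positive, continuity is automatic, and one can take $g=1$ and $M$ positive and exact (Theorem~\ref{thm:pos}). In general the gauge cannot be omitted, and it cannot be chosen real even for real self-adjoint $S$ (Example~\ref{ex:circle}). A realization theorem of Beznea, Boboc and R\"ockner \cite{BBR06} transfers the result to every positive $C_0$-semigroup on $L^p$ of a standard measure space. One process then serves for all dominated semigroups (Corollary~\ref{cor:Lp}).

In \S\ref{sec:forms} we return to forms. Let $T$ come from a quasi-regular semi-Dirichlet form $(\sE,\sF)$, and let $S$ be a positive dominated $C_0$-semigroup. We prove that the sector condition and quasi-regularity hold automatically for $S$, and that its form is
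\begin{equation}\label{eq:form}
\begin{aligned}
&\sF^{G,\sigma}=\{u\in\sF:\tilde u=0\text{ q.e. off }G,\ \sigma(|\tilde u|\otimes|\tilde u|)<\infty\},\\
&\sE^{G,\sigma}(u,v)=\sE(u,v)+\sigma(\tilde u\otimes\tilde v).
\end{aligned}
\end{equation}
Theorem~\ref{thm:forms} determines the pairs $(G,\sigma)$ that occur. The description of the domain by the marginals of $\sigma$, which \cite{LY24} proves for Dirichlet forms, is false in this generality (Example~\ref{ex:marg}). The sector condition also passes to real semigroups that are not positive, with optimal constants when $T$ is symmetric. In \S\ref{sec:lap} we answer the opening question: up to a gauge, every $C_0$-semigroup dominated by the heat semigroup is given by a Feynman--Kac--It\^o formula.

Two steps of the proof adapt known methods. The weights on path space are built by Meyer's martingale method (see \cite[III, \S2]{BG68}), and they are made perfect by Walsh's method of essential limits \cite{W72}. For related recent work on stochastic parallel transport and forms dominated by a Dirichlet form, see Misumi \cite{M26}; we treat scalar semigroups only. The main new step is the choice of a gauge in which the weights become right continuous. It rests on the fact, proved in the appendix, that the range of a planar semimartingale has zero area.

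Notation for Markov processes follows \cite{BG68,S88}, and that for forms follows \cite{MR92}. We write $\sB(E)$ for the Borel $\sigma$-algebra, $\rp\sF$ for the non-negative elements of $\sF$, $\tilde u$ for a Borel quasi-continuous version of $u$, and $(u\otimes v)(x,y)=u(x)v(y)$. We put $\sgn z=z/|z|$ for $z\neq0$ and $\sgn0=1$.

\section{Dominated semigroups and cocycles}

Let $X=(\Omega,\cF,\cF_t,X_t,\theta_t,\bP_x)$ be a Borel right process on a Lusin space $E$, realized on the space of right continuous paths. Its cemetery is an isolated point $\partial$, at which all functions on $E$ are set to zero, and $[\partial]$ is the constant path at $\partial$. Let $\zeta$, $(P_t)$ and $(U_\alpha)$ be its lifetime, semigroup and resolvent, and let $\cF^0_t$, $\cF^0$ be the uncompleted natural $\sigma$-algebras. We fix a $\sigma$-finite measure $m\ne0$ such that, for $B\in\sB(E)$,
\begin{equation}\label{eq:m}
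m(B)=0\iff U_11_B=0\quad m\text{-a.e.}
\end{equation}
This holds whenever $(P_t)$ acts as a $C_0$-semigroup on some $L^p(m)$, $p<\infty$, since then $\alpha U_\alpha\to I$ strongly.

Choose a finite measure $m'$ equivalent to $m$, normalized so that $m_0:=m'U_1$ is a probability. Then $m_0$ is equivalent to $m$ and $m_0P_t\le e^tm_0$. Put $\bP:=\bP_{m_0}$, with expectation $\bE$. The $\bP$-augmentation $(\cG_t)$ of $(\cF^0_t)$ is right continuous. For bounded $\cF^0$-measurable $F$ with $F([\partial])=0$,
\begin{equation}\label{eq:shift}
\bE|F\circ\theta_t|\le e^t\,\bE|F|,\qquad \lim_{r\downarrow0}\bE|F\circ\theta_r-F|=0 .
\end{equation}
The limit is clear for products $\prod f_i(X_{t_i})$ with $f_i$ bounded and continuous, and it extends by the inequality and density. It follows that $t\mapsto F\circ\theta_t$ is continuous in $L^1(\bP)$. Taking $F=f(X_0)$ shows that $\cG_t=\bigvee_{a<t}\cG_a$ for $t>0$.

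\begin{definition}
A \emph{dominated semigroup} is a family $(S_t)_{t>0}$ of linear operators on the complex space $L^\infty(m)$ with $S_{s+t}=S_sS_t$ and $|S_tf|\le P_t|f|$, $m$-a.e. It is \emph{continuous} if $t\mapsto S_tf$ is continuous from $(0,\infty)$ to $L^1(m_0)$ for each $f$.
\end{definition}

This includes the $L^p$ setting. Suppose that $(P_t)$ acts as a $C_0$-semigroup $T$ on $L^p(m)$ and that a semigroup $S$ on $L^p(m)$ satisfies \eqref{eq:dom}. On $L^p\cap L^\infty$ the operator $S_t$ is bounded by $e^t$ for the $L^1(m_0)$-norm. Hence $S$ extends uniquely from this space to a dominated semigroup, which is continuous if $S$ is strongly continuous on $(0,\infty)$.

\begin{definition}
(1) A \emph{cocycle} is a family $(N_t)_{t>0}$ of complex random variables such that $N_t$ is $\cF^0\cap\cG_t$-measurable, $|N_t|\le1_{\{t<\zeta\}}$, and $N_{s+t}=N_s\cdot N_t\circ\theta_s$, $\bP$-a.s., for each $s,t>0$. Cocycles that are $\bP$-versions of each other are identified.

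(2) A \emph{multiplicative functional} (MF) is an $(\cF_t)$-adapted complex process $(M_t)_{t\ge0}$ such that, at every $\omega$, the path is right continuous, $|M_t|\le1_{\{t<\zeta\}}$, and $M_{s+t}=M_s\cdot M_t\circ\theta_s$ for all $s,t\geq0$. We put $E_M:=\{x:\bP_x(M_0=1)=1\}$. The MF is \emph{positive} if $M\ge0$. It is \emph{exact} if $M_{t-s}\circ\theta_s\to M_t$ as $s\downarrow0$, $\bP_x$-a.s., for all $x$ and $t>0$.
\end{definition}

By \eqref{eq:shift}, the cocycle identity does not depend on the version, and every MF determines a cocycle. Positive MFs are the usual killing functionals.

\begin{lemma}\label{lem:kernel}
Let $R$ be a bounded kernel with $m_0R\ll m$, and let $R'$ be a linear operator on $L^\infty(m)$ with $|R'f|\le R|f|$. Then $R'f(x)=\int k(x,y)f(y)R(x,dy)$ for a Borel function $k$ with $|k|\le1$. If $R'$ is real or positive, $k$ can be chosen so as well.
\end{lemma}
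\begin{proof}
Let $\pi(dx\,dy)=m_0(dx)R(x,dy)$. The linear functional $\sum_i1_{A_i}\otimes f_i\mapsto\sum_i\int_{A_i}R'f_i\,dm_0$ is bounded by the $L^1(\pi)$-norm, as one sees by taking the $A_i$ disjoint. It is therefore given by some $k$ in the unit ball of $L^\infty(\pi)$. The last assertion follows by evaluating $k\pi$ on rectangles.
\end{proof}

\begin{lemma}\label{lem:cocycle}
The formula $S_tf(x)=\bE_x[N_tf(X_t)]$ defines a bijection from cocycles to dominated semigroups. The semigroup is positive if and only if $N\ge0$.
\end{lemma}
\begin{proof}
Let $N$ be a cocycle. By the Markov property, the formula defines a dominated semigroup. Moreover, for each partition $\pi=\{0=t_0<\dots<t_n=t\}$ and bounded $f_i$,
\begin{equation}\label{eq:fdd}
\bE\Big[N_t\prod_{i=0}^nf_i(X_{t_i})\Big]=\int f_0\,S_{t_1}\big(f_1S_{t_2-t_1}(f_2\cdots S_{t_n-t_{n-1}}f_n)\big)\,dm_0 .
\end{equation}
Thus $S$ determines $N$.

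Conversely, let $S$ be given, and let $k_t$ be the density of $S_t$ with respect to $P_t$ from Lemma~\ref{lem:kernel}. Put
\[
N^\pi:=\prod_{i=1}^nk_{t_i-t_{i-1}}(X_{t_{i-1}},X_{t_i}).
\]
Then \eqref{eq:fdd} holds with $N^\pi$ in place of $N_t$. Taking some $f_i$ equal to $1$ and using the semigroup law, we get $\bE[N^{\pi'}\mid X_s,\,s\in\pi]=N^\pi$ whenever $\pi'$ refines $\pi$. This bounded martingale, indexed by the partitions of $[0,t]$, converges in $L^2(\bP)$ to some $N_t$. If $\pi$ and $\pi'$ are partitions of $[0,s]$ and $[0,t]$, then $N^{\pi\cup(s+\pi')}=N^\pi\cdot N^{\pi'}\circ\theta_s$. Partitions of $[0,s+t]$ of this form are cofinal, so \eqref{eq:shift} gives the cocycle identity in the limit. The semigroup of $N$ is $S$, and $N\ge0$ if all $k_t\ge0$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $S$ be a dominated semigroup with cocycle $N$.
\begin{itemize}
\item[(1)] The cocycle $|N|$ is $L^2(\bP)$-continuous on $(0,\infty)$. It has a decreasing right continuous version $(K_t)_{t\ge0}$.
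\item[(2)] $S$ is continuous if and only if $N$ is $L^2(\bP)$-continuous on $(0,\infty)$. This holds if $N$ has a right continuous version, in particular if $S$ is positive.
\end{itemize}
\end{lemma}
\begin{proof}
Cocycles are bounded, so $L^1$- and $L^2$-continuity are equivalent. By \eqref{eq:shift}, every cocycle satisfies
\begin{equation}\label{eq:transl}
\bE|N_{c+a}-N_{c+b}|\le e^c\,\bE|N_a-N_b|,\qquad a,b,c>0.
\end{equation}

(1) We have $|N_t|\le|N_s|$ a.s. for $s<t$. Hence $|N|$ is $L^1$-continuous at each continuity point of the monotone function $\bE|N_t|$. There are arbitrarily small such points, so \eqref{eq:transl} gives continuity on $(0,\infty)$. Take $K_t:=\sup\{|N_q|:q\in\bQ,\ q>t\}$.

(2) If $N$ is continuous, so is $t\mapsto N_tf(X_t)\in L^1(\bP)$, and hence so is $S$. Suppose that $S$ is continuous. For $0<a<t$ and bounded $\cG_a$-measurable $F$, the function
\[
r\mapsto\bE[FN_r]=\bE\big[FN_a\,(S_{r-a}1)(X_a)\big]
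\]
is continuous at $t$. Any weak cluster point of $N_r$ as $r\to t$ is measurable for $\cG_t=\bigvee_{a<t}\cG_a$, and so it equals $N_t$. The norms converge by (1), whence $N_r\to N_t$ in $L^2$. Finally, \eqref{eq:transl} with $b=a+r$ and $c=t-a-r$ shows that right continuity at $a<t$ implies left continuity at $t$.
\end{proof}

\section{Domination is killing: Positive case}

We first show that a right continuous cocycle can be turned into an MF of the given process. Complex values are allowed, for use in the next section.

\begin{proposition}\label{prop:perf}
Suppose that a cocycle $N$ has a version that extends to a right continuous process on $[0,\infty)$. Then there is an MF $M$ with $M_t=N_t$, $\bP$-a.s., for each $t>0$, such that $E_M$ is Borel and finely open. If $N\ge0$, then $M$ can be chosen positive and exact.
\end{proposition}
\begin{proof}
\emph{Step 1: The good paths.} For dyadic $q>0$, choose $N_q$ to be $\cF^0_q$-measurable, and non-negative if $N\ge0$. For $t\ge0$, redefine $N_t$ as the limit of these variables along $q=2^{-k}(\lfloor2^kt\rfloor+1)$ where it exists, and as $0$ elsewhere. This version is jointly measurable and $(\cF^0_{t+})$-adapted. It is right continuous on a set $\Lambda\in\cF^0$ with $\bP(\Lambda)=1$ and $[\partial]\in\Lambda$. Write $n(r,t):=N_{t-r}\circ\theta_r$ for $r\le t$.

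Let $\Omega_0$ be the set of $\omega$ such that $\theta_r\omega\in\Lambda$ for a.e. $r>0$ and, for a.e. $(r,s)$ with $0<r<s$,
\begin{equation}\label{eq:n}
n(r,t)=n(r,s)\,n(s,t)\quad\text{for all }t\ge s .
\end{equation}
By right continuity it suffices to test rational $t>s$. Fubini's theorem and \eqref{eq:shift} give $\Omega_0\in\cF^0$ and $\bP(\Omega_0)=1$. The sets $\theta_a^{-1}\Omega_0$ decrease to $\Omega_0$ as $a\downarrow0$, so $x\mapsto\bP_x(\Omega\setminus\Omega_0)$ is a Borel excessive function. The set $B$ where it is positive is therefore finely open, is not reached from $E\setminus B$, and satisfies $m(B)=0$. Put
\[
\Omega_1:=\Omega_0\cap\{X_t\notin B\text{ for all }t\ge0\}.
\]
This set is stable under shifts and $\bP_x(\Omega_1)=1_{E\setminus B}(x)$ for $x\in E$. In particular $\Omega_1\in\cF_0$. For $\omega\in\Omega_0$, let $D=D(\omega)$ be the set of $s>0$ such that $\theta_s\omega\in\Lambda$ and \eqref{eq:n} holds for a.e. $r<s$. It has full Lebesgue measure.

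\emph{Step 2: Definition of $M$.} Let $\Gamma\in\cF^0_{0+}$ be the event that $\esslim_{r\downarrow0}n(r,t)$ exists for a.e. $t$ in some interval $(0,\delta)$. On $\Omega_1\cap\Gamma$, \eqref{eq:n} shows that
\[
M_t:=\esslim_{r\downarrow0}n(r,t)
\]
exists for all $t>0$, and that
\begin{equation}\label{eq:Mn}
M_t=M_s\,n(s,t),\qquad s\in D,\ t\ge s.
\end{equation}
Set $M:=0$ off $\Omega_1\cap\Gamma$. Then $M$ is adapted and vanishes from $\zeta$ on. By \eqref{eq:Mn}, it is right continuous on $(0,\infty)$ and $|M|$ is decreasing. If $M_t\ne0$ for some $t>0$, then \eqref{eq:Mn} gives $\esslim_{s\downarrow0}M_s=1$, and right continuity makes this an ordinary limit. Hence $M_0:=M_{0+}$ always exists, and $M_t=M_0M_t$.

Fix $\omega$ and $s>0$. If $M_s=0$, then $M_{s+t}=0$. If $M_s\neq0$ and $t>0$, then
\[
n(r,s+t)=M_{s+t}/M_r\to M_{s+t}/M_s\qquad(r\downarrow s,\ r\in D).
\]
Thus $\theta_s\omega\in\Omega_1\cap\Gamma$ and $M_t\circ\theta_s=M_{s+t}/M_s$. This extends to $t=0$ by right continuity, so $M$ is an MF.

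\emph{Step 3: $M$ is a version of $N$.} By Lemma~\ref{lem:cont} and \eqref{eq:shift}, $n(r,t)\to N_t$ in $L^1(\bP)$ as $r\downarrow0$. Averaging over $r\in(0,\eps)$ gives $M_t=N_t$ a.s. on $\Gamma$. Almost surely, $N_t=N_r\,n(r,t)$ for a.e. $r$ and all $t\ge r$. Hence $\Gamma$ occurs a.s. on $\{N_0\ne0\}$. Off $\Gamma$ we therefore have $N_t=0=M_t$ a.s.

\emph{Step 4: The remaining properties.} On $\Omega_1$ the variable $M_0$ agrees with an $\cF^0$-measurable one, so $E_M$ is Borel. Let $\tau$ be a stopping time. By the strong Markov property and the zero-one law, $M_\tau=M_\tau\cdot M_0\circ\theta_\tau=0$, $\bP_x$-a.s. on $\{\tau<\infty,\,X_\tau\notin E_M\}$. By the optional section theorem, $\bP_x$-a.s. $X_t\in E_M$ whenever $M_t\ne0$. Thus $E_M$ is finely open.

Suppose that $N\ge0$. On $\Omega_0$ we have $n(r,t)\le n(s,t)$ for $s\in D\cap(0,t]$ and a.e. $r<s$. So the essential limit at $0$ exists, that is, $\Omega_0\subset\Gamma$. On $\Omega_1$ it follows that
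\[
M_{t-s}\circ\theta_s=\esslim_{r\downarrow s}n(r,t)\to M_t\qquad(s\downarrow0).
\]
If $x\in B$, the process remains in $B$ for a positive time, so $M_t$ and $M_{t-s}\circ\theta_s$ both vanish for small $s$. Hence $M$ is exact.
\end{proof}

\begin{theorem}\label{thm:pos}
The formula $S_tf(x)=\bE_x[M_tf(X_t)]$ defines a bijection from the positive exact MFs of $X$, taken up to $\bP$-indistinguishability, to the positive dominated semigroups.
\end{theorem}
\begin{proof}
The cocycle of a positive $S$ has the right continuous version $K$ of Lemma~\ref{lem:cont}, so Proposition~\ref{prop:perf} gives surjectivity. Injectivity follows from Lemma~\ref{lem:cocycle} and right continuity.
\end{proof}

\section{Domination is killing up to a phase: General case}

A complex cocycle need not have a right continuous version. The main theorem says that a change of gauge always repairs this.

\begin{theorem}\label{thm:main}
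A family $(S_t)_{t>0}$ of operators on $L^\infty(m)$ is a continuous dominated semigroup if and only if \eqref{eq:main} holds for a Borel function $g$ with $|g|=1$ on $E$ and an MF $M$ of $X$. The set $E_M$ can be taken Borel and finely open. The killing functional $|M|$ is determined by $S$ up to $\bP$-indistinguishability.
\end{theorem}

Continuity has to be assumed here: consider $S_t=\chi(t)P_t$ for a discontinuous character $\chi$ of $\bR$.

\subsection{Construction of the gauge}

Fix a continuous dominated semigroup $S$, with $N$ and $K$ as in Lemma~\ref{lem:cont}. Since $N$ is $L^2$-continuous, we may take it $\sB((0,\infty))\otimes\cF^0$-measurable. The operators $V_\alpha f:=\int_0^\infty e^{-\alpha t}S_tf\,dt$ satisfy the resolvent equation. For bounded Borel $f$, define the c\`adl\`ag $\bP$-semimartingale
\begin{equation}\label{eq:Z}
Z^{\alpha,f}_t:=e^{\alpha t}\Big(\bE\Big[\int_0^\infty e^{-\alpha s}N_sf(X_s)\,ds\,\Big|\,\cG_t\Big]-\int_0^te^{-\alpha s}N_sf(X_s)\,ds\Big).
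\end{equation}
It is linear in $f$ and bounded by $\|f\|_\infty/\alpha$. The cocycle identity and the Markov property give
\begin{equation}\label{eq:ZV}
Z^{\alpha,f}_t=N_t\,V_\alpha f(X_t)\quad\text{a.s., for each }t>0 .
\end{equation}

Let $\mathcal C$ be the set of indicators of a countable algebra generating $\sB(E)$. Enumerate the functions $f+(1-j)V_jf$, for $f\in\mathcal C$ and integers $j\ge1$, as $h_1,h_2,\dots$, and put $Z^k:=Z^{1,h_k}$. If $h_k$ corresponds to $(j,f)$, then $|h_k|\le2$ and $V_1h_k=V_jf$. By \eqref{eq:ZV}, $Z^k$ is indistinguishable from $Z^{j,f}$.

\begin{lemma}\label{lem:common}
Almost surely, for every $t\ge0$ with $K_t>0$ there is $k$ with $Z^k_t\ne0$.
\end{lemma}
\begin{proof}
Suppose not. The optional section theorem gives a stopping time $\tau$ with $\bP(\tau<\infty)>0$ such that, on $\{\tau<\infty\}$, $K_\tau>0$ and all $Z^k_\tau=0$. Let $Y$ be bounded, $\cG_\tau$-measurable and zero on $\{\tau=\infty\}$. By optional stopping in \eqref{eq:Z},
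\[
\bE\Big[Y\int_0^\infty e^{-js}N_{\tau+s}f(X_{\tau+s})\,ds\Big]=0,\qquad j\ge1,\ f\in\mathcal C.
\]
By uniqueness of Laplace transforms, the finite complex measure $e^{-s}\,\bE[YN_{\tau+s};X_{\tau+s}\in dx]\,ds$ is zero. Now let $F(s,\omega)$ be bounded and jointly measurable. Substitute $r=\tau+s$ and apply the Markov property at the fixed time $r$. This replaces $F(s,\theta_{\tau+s})$ by $\bE_{X_{\tau+s}}F(s,\cdot)$ and shows that
\begin{equation}\label{eq:F}
\bE\Big[Y\int_0^\infty e^{-s}N_{\tau+s}F(s,\theta_{\tau+s})\,ds\Big]=0.
\end{equation}

Almost surely, $N_{r+v}=N_r\cdot N_v\circ\theta_r$ for a.e. $(r,v)$. By Fubini's theorem, a.e. $t>0$ has the following property: a.s. on $\{\tau<\infty\}$, $N_{\tau+t}=N_{\tau+s}\cdot N_{t-s}\circ\theta_{\tau+s}$ for a.e. $s<t$. Fix such a $t$. For $0<\eps<t$ and bounded $\cF^0$-measurable $H$, apply \eqref{eq:F} to
\[
F(s,\cdot)=e^s1_{\{s<\eps\}}\,N_{t-s}\cdot H\circ\theta_{\eps-s}.
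\]
We obtain $\bE[N_{\tau+t}\,Y\,H\circ\theta_{\tau+\eps}]=0$.

On $\{\tau<\infty\}$, the $\sigma$-algebras $\cG_\tau\vee\sigma(\theta_{\tau+\eps})$ increase as $\eps\downarrow0$. By right continuity of paths, together they make every $X_r$ measurable. Hence $N_{\tau+t}=0$ a.s. on this set. Since a.s. $|N_r|=K_r$ for a.e. $r$, we get $K_{\tau+t}=0$ there for a.e. $t$. Right continuity gives $K_\tau=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:generic}
There is a bounded Borel function $h$ such that, almost surely, $Z^{1,h}_t\ne0$ for every $t\ge0$ with $K_t>0$.
\end{lemma}
\begin{proof}
On an auxiliary probability space, let $a=(a_k)$ be independent and uniformly distributed in the unit disc. Put
\[
h^a:=\sum_k2^{-k}a_kh_k,\qquad Z^a:=\sum_k2^{-k}a_kZ^k,\qquad W^k:=Z^a-2^{-k}a_kZ^k .
\]
For fixed $a$, the process $Z^a$ is indistinguishable from $Z^{1,h^a}$. Thus $W^k$ is a semimartingale, and it does not depend on $a_k$. Choose smooth functions $\psi_n:\bC\to\bC$ with $\psi_n(z)=1/z$ for $|z|\ge1/n$. Let $C_{k,n}$ be the measurable set of pairs $(a,\omega)$ for which
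\[
-2^{-k}a_k\in\overline{\{W^k_q\,\psi_n(Z^k_q):q\in\bQ\cap[0,n]\}} .
\]
By It\^o's formula, $W^k\psi_n(Z^k)$ is a semimartingale. By Proposition~\ref{prop:area}, the set on the right has zero area a.s. Integrating first in $a_k$, we see that $C_{k,n}$ is null. So we may fix $a$ such that, for $\bP$-a.e. $\omega$, the pair $(a,\omega)$ lies in no $C_{k,n}$.

If $Z^a_t=0$ and $Z^k_t\ne0$, then $-2^{-k}a_k=W^k_t/Z^k_t$, and $(a,\omega)\in C_{k,n}$ for large $n$. Thus, a.s., $Z^a$ vanishes only where all $Z^k$ vanish. Lemma~\ref{lem:common} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be a continuous dominated semigroup. With $h$ as in Lemma~\ref{lem:generic}, put $Z:=Z^{1,h}$, take a Borel version $u$ of $V_1h$, and let $g:=\sgn u$. Then $N^g_t:=\bar g(X_0)N_t\,g(X_t)$ is a cocycle. For each $t>0$ we have a.s. $Z_t=N_tu(X_t)$ and $|N_t|=K_t$. Since $Z_t\ne0$ when $K_t>0$,
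\begin{equation}\label{eq:gauge}
N^g_t=\bar g(X_0)\,K_t\,\sgn Z_t\quad\text{a.s.}
\end{equation}
The right side is a.s. right continuous on $[0,\infty)$. Indeed, at a time with $K_t>0$ we have $Z_t\ne0$, and once $K$ vanishes it stays zero. Proposition~\ref{prop:perf} gives an MF $M$ that is a version of $N^g$, and \eqref{eq:main} follows.

Conversely, the semigroup of an MF is dominated and continuous by Lemmas~\ref{lem:cocycle} and \ref{lem:cont}. Conjugation by $g$ preserves both properties. The cocycle of \eqref{eq:main} is $g(X_0)M_t\bar g(X_t)$, so $|M|$ is indistinguishable from $K$.
\end{proof}

\begin{example}\label{ex:circle}
Let $X$ be Brownian motion on $\bR/\mathbb Z$, and let $B$ be its continuous lift with $B_0\in[0,1)$. The cocycle $N_t=(-1)^{\lfloor B_t\rfloor}$ gives the heat semigroup with antiperiodic boundary conditions, which is real and self-adjoint. Formula \eqref{eq:main} holds with $g(x)=e^{i\pi x}$, $0\le x<1$, and $M_t=e^{i\pi(B_t-B_0)}$.

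No real gauge $\gamma$ works. Otherwise $\psi(B_t)$ would have a right continuous version, where $\psi(y):=(-1)^{\lfloor y\rfloor}\gamma(y\bmod1)\in\{\pm1\}$. As $\psi(y+1)=-\psi(y)$, there is a point $y_0$ in no neighborhood of which $\psi$ is a.e. constant. A right continuous version is constant during some time interval starting at the hitting time of $y_0$. The local time accumulated in that interval is positive in a neighborhood of $y_0$. By the occupation formula, $\psi$ is a.e. constant near $y_0$, a contradiction.
\end{example}

\subsection{Arbitrary positive semigroups}

We use the following theorem of \cite{BBR06}. Let $m$ be a $\sigma$-finite measure on a standard Borel space $E$. Every sub-Markovian $C_0$-semigroup of contractions on $L^p(m)$ is induced by a Borel right process on a Lusin space $\widehat E$ containing $E$ as a Borel subset, where $m$ is extended by zero. Likewise, every semi-Dirichlet form on $L^2(m)$ becomes quasi-regular on such a space.

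\begin{corollary}\label{cor:Lp}
Let $(E,m)$ be as above, let $1\le p<\infty$, and let $T$ be any positive $C_0$-semigroup on $L^p(m)$. There are $\lambda\geq0$, a Borel function $w>0$ and a Borel right process $X$ on such a space $\widehat E$ with the following property. Every $C_0$-semigroup $S$ on $L^p(m)$ satisfying \eqref{eq:dom} is given by
\[
S_tf(x)=e^{\lambda t}(gw)(x)\,\bE_x\big[M_t\,(\bar gf/w)(X_t)\big]
\]
for a gauge $g$ and an MF $M$. If $S$ is positive, one can take $g=1$ and $M$ positive and exact. If $T$ is sub-Markovian and contractive, one can take $\lambda=0$ and $w=1$.
\end{corollary}
\begin{proof}
In the last case, apply the realization theorem and Theorems~\ref{thm:pos} and \ref{thm:main} directly. In general, take $\lambda\ge0$ above the growth bound of $T$, and let $R_\lambda$ be the resolvent. Choose strictly positive $\varphi\in L^p$ and $\psi\in L^{p'}$, and put $w:=R_\lambda\varphi$ and $\hat w:=R_\lambda^*\psi$. We have $w>0$ a.e., because $w\ge R_\beta\varphi$ for $\beta\geq\lambda$ and $\beta R_\beta\varphi\to\varphi$. We have $\hat w>0$ a.e., because $R_\lambda$ is positive and injective.

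Since $T_tw\le e^{\lambda t}w$ and $T_t^*\hat w\le e^{\lambda t}\hat w$, the operators $f\mapsto e^{-\lambda t}w^{-1}T_t(wf)$ form a sub-Markovian $C_0$-semigroup of contractions on $L^1(w\hat w\,m)$ and on $L^2(w\hat w\,m)$. It dominates the same transform of $S$. The first case gives the formula for $f\in wL^\infty$, and dominated convergence extends it to $L^p$.
\end{proof}

\section{Domination for semi-Dirichlet forms}\label{sec:forms}

A \emph{semi-Dirichlet form} is a coercive closed form on real $L^2(E,m)$ whose semigroup is sub-Markovian. Nothing is required of the dual semigroup. Let $(\sE,\sF)$ be a quasi-regular semi-Dirichlet form on a Lusin space $E$, with semigroup $T$ and generator $L$, so that $\sE(u,v)=(-Lu,v)$ for $u\in D(L)$. Let $X$ be a properly associated Borel right process \cite{MOR95,F01}. By \cite{BBR06}, quasi-regularity can always be achieved by adding a null set to $E$ and changing the topology. Quasi-notions refer to $\sE$ unless another form is named, and $\sF^G:=\{u\in\sF:\tilde u=0\text{ q.e. off }G\}$.

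We use the following standard facts.
\begin{itemize}
\item[(F1)] The semigroup of a coercive closed form is positive if and only if $u^\pm\in\sF$ and $\sE(u^+,u^-)\le0$ for all $u\in\sF$ \cite{O96}. In that case $\||u|\|_{\sE_1}\le\|u\|_{\sE_1}$. For a semi-Dirichlet form, also $u\wedge a\in\sF$ and $\|u\wedge a\|_{\sE_1}\le C\|u\|_{\sE_1}$ for all constants $a\ge0$ \cite{MOR95}.
\item[(F2)] Let $(\sE',\sF')$ be a coercive closed form with positive semigroup $S$. Then $S\le T$ if and only if $\sF'$ is an order ideal in $\sF$ and $\sE'\ge\sE$ on $\rp\sF'\times\rp\sF'$ \cite[Corollary~4.3]{MVV05}.
\item[(F3)] Elements of $\sF$ have quasi-continuous versions. Inequalities that hold a.e. between such versions hold q.e., and convergence in $\sF$ implies q.e. convergence along a subsequence. These versions are $\bP$-a.s. right continuous along the paths of $X$. A Borel set is $\sE$-polar if and only if it is $\bP$-a.s. never hit \cite{MOR95,F01}.
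\end{itemize}
We also use repeatedly that a sequence bounded in a form domain and convergent in $L^2$ converges weakly in that domain. Suitable convex combinations then converge strongly.

\subsection{The sector condition}

On complex $L^2$, consider the condition
\begin{equation}\label{eq:sector}
|\im((\alpha-L)u,u)|\le\kappa\,\re((\alpha-L)u,u),\qquad u\in D(L),
\end{equation}
where $\alpha,\kappa\ge0$. A real contraction $C_0$-semigroup comes from a coercive closed form exactly when its generator satisfies \eqref{eq:sector} with $\alpha=1$ and some $\kappa$ \cite[I, \S2]{MR92}.

\begin{proposition}\label{prop:sector}
Assume \eqref{eq:sector}. Let $E'\subset E$ be Borel, and let $S$ be a real $C_0$-semigroup on $L^2(E',m)$ satisfying \eqref{eq:dom}. Then its generator $L'$ satisfies \eqref{eq:sector} with the same $\alpha$ and with constant $1+2\kappa$. If $\kappa=0$ and $S$ is positive, the constant can be lowered to $1/\sqrt3$. For $\kappa=0$, both constants are optimal.
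\end{proposition}
\begin{proof}
For $\beta>0$, let $R=\beta(\beta+\alpha-L)^{-1}$ and $R'=\beta(\beta+\alpha-L')^{-1}$. With $A=\alpha-L$ and $v=Ru$,
\[
\beta(u-Ru,u)=(Av,v)+\beta^{-1}\|Av\|^2 .
\]
So the numerical range of $1-R$ lies in $\{\re z\ge0,\ |\im z|\le\kappa\re z\}$. By Lemma~\ref{lem:kernel}, $R'(1_{E'}\,\cdot)$ has a density $k$ with values in $[-1,1]$ with respect to the kernel $R=\beta U_{\alpha+\beta}$.

Fix $u=|u|e^{i\phi}\in L^2(E')$, and put $u_2=|u|e^{2i\phi}$ and $\delta(x,y)=\phi(y)-\phi(x)$. Let $\nu$ be the finite measure $|u(x)u(y)|\,m(dx)R(x,dy)$, and let $c=(|u|-R|u|,|u|)\ge0$. Then
\[
z:=(u-R'u,u)=c+\int(1-ke^{i\delta})\,d\nu,\qquad (u_2-Ru_2,u_2)=c+\int(1-e^{2i\delta})\,d\nu.
\]
The second identity gives $|\int\sin2\delta\,d\nu|\le\kappa\,(c+2\int\sin^2\delta\,d\nu)$. Moreover,
\[
|k\sin\delta-\tfrac12\sin2\delta|\le|k-\cos\delta|\le1-k\cos\delta,\qquad \sin^2\delta\le2(1-k\cos\delta).
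\]
Therefore
\[
|\im z|\le\frac\kappa2\,c+(1+2\kappa)\int(1-k\cos\delta)\,d\nu\le(1+2\kappa)\re z .
\]

If $\kappa=0$, then $\nu$ is symmetric, while $\delta$ is antisymmetric. Write $\hat k(x,y)=k(y,x)$. For $k,\hat k\in[0,1]$,
\[
\sqrt3\,|(k-\hat k)\sin\delta|+(k+\hat k)\cos\delta\le2(k^2-k\hat k+\hat k^2)^{1/2}\le2 .
\]
Integration gives $\sqrt3\,|\im z|\le\re z$. In both cases the claim follows, since $\beta z\to((\alpha-L')u,u)$ as $\beta\to\infty$ for $u\in D(L')$.

For optimality, let $J$ be the shift on $\ell^2(\mathbb Z)$, and take $\alpha=0$ and $L=J+J^{-1}-2$. The semigroups generated by $J-J^{-1}-2$ and $J-2$ are dominated by $e^{tL}$, and the second is positive. The symbols of $-L'$ are $2-2i\sin\xi$ and $2-e^{i\xi}$. They attain the ratios $1$ and $1/\sqrt3$.
\end{proof}

\begin{remark}
Taking $E'=E_M$ shows that killing always preserves the sector condition, so no additional hypothesis of the kind used in \cite{LY15} is needed for this. Gl\"uck \cite{G23} proved that analyticity passes to positive dominated semigroups on Banach lattices, and asked about real ones. Proposition~\ref{prop:sector} gives a positive answer when $T$ comes from a semi-Dirichlet form.
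\end{remark}

\subsection{Quasi-regularity}

Let $S$ be a $C_0$-semigroup on $L^2(E,m)$ with $0\le S_t\le T_t$. By Proposition~\ref{prop:sector}, it comes from a semi-Dirichlet form $(\sE',\sF')$. By (F2) and the closed graph theorem, $\sF'$ embeds continuously in $\sF$. The form $b:=\sE'-\sE$ is thus bounded on $\sF'$, and it is non-negative on $\rp\sF'\times\rp\sF'$. Consequently,
\begin{equation}\label{eq:ideal}
u\in\sF',\ v\in\sF,\ 0\le v\le u\ \Longrightarrow\ v\in\sF',\quad\sE'_1(v,v)\le\sE_1(v,v)+b(u,u).
\end{equation}
Take a dense sequence $(u_k)$ in $\sF'$ and constants $c_k>0$ such that $h:=\sum_kc_k|u_k|$ converges in $\sF'$. Put $G:=\{\tilde h>0\}$. By (F3), $\sF'\subset\sF^G$. In particular $m(E\setminus G)=0$.

\begin{proposition}\label{prop:qr}
The form $(\sE',\sF')$ is quasi-regular, and every $\sE$-nest is an $\sE'$-nest. If $\{F_n\}$ is an $\sE$-nest of compact sets on which $\tilde h$ is continuous, then the compact sets $F_n':=F_n\cap\{\tilde h\ge1/n\}$ form an $\sE'$-nest.
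\end{proposition}
\begin{proof}
Let $\{F_n\}$ be an $\sE$-nest and $u\in\rp\sF'$. Choose $v_n\in\sF$ vanishing a.e. off $F_n$ with $v_n\to u$ in $\sF$. By (F1) and \eqref{eq:ideal}, the sequence $v_n^+\wedge u$ is bounded in $\sF'$, so it converges weakly to $u$ there. Hence $\{F_n\}$ is an $\sE'$-nest.

For the last assertion, apply this to $u=(u_k^\pm-a)^+$ with $a>0$, which vanishes a.e. off $\{\tilde h\ge c_ka\}$. For large $n$ the approximants vanish a.e. off $F'_n$. As $a\downarrow0$, $(u_k^\pm-a)^+\to u^\pm_k$ weakly in $\sF'$ by (F1). Thus $\{F'_n\}$ is an $\sE'$-nest, and $E\setminus G$ is $\sE'$-polar.

We now have a compact $\sE'$-nest, and all elements of $\sF'$ have $\sE'$-quasi-continuous versions. Finally, let $f_j\in\sF$ be a sequence such that the $\tilde f_j$ separate points outside an $\sE$-polar set. The functions $\tilde f_j^\pm\wedge n\tilde h$ belong to $\sF'$ and separate the points of $G$ outside the same set.
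\end{proof}

Part (2) of the next lemma extends Stollmann's description \cite{S93} of closed ideals in Dirichlet spaces.

\begin{lemma}\label{lem:dini}
\begin{itemize}
\item[(1)] Let $v_n\in\sF'$ with $\tilde v_n\downarrow0$ q.e. Then there are indices $n_j$ and $w_j\in\rp\sF'$ with $v_{n_j}\le w_j$ and $w_j\to0$ in $\sF'$.
\item[(2)] For $u\in\rp\sF^G$ there are $z_j\in\sF'$ with $0\le z_j\le u$ and $z_j\to u$ in $\sF$ and q.e.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Choose the compact nest $\{F_l\}$ so that, on each $F_l$, the $\tilde v_n$ are also continuous and decrease to $0$ everywhere. Given $j$, take $l$ and $v\in\sF'$ vanishing a.e. off $F'_l$ with $\|v_1-v\|_{\sE'_1}<1/j$. By Dini's theorem, $\tilde v_n\le\tilde h/j$ on $F_l'$ for large $n$. Off $F'_l$ we have $v_n\le v_1=v_1-v$ a.e. So $w_j:=|v_1-v|+h/j$ works.

(2) Apply (1), with $S=T$, to $v_n=(u-nh)^+$. Then $0\le(u-w_j)^+\le u\wedge n_jh$, so $(u-w_j)^+\in\sF'$. These functions converge weakly to $u$ in $\sF$. Take convex combinations and pass to a subsequence.
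\end{proof}

\subsection{Representation of dominated forms}

\begin{definition}
Let $G$ be a Borel set with $m(E\setminus G)=0$, and let $\sigma$ be a positive measure on $G\times G$ whose marginals charge no $\sE$-polar set. The pair $(G,\sigma)$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] there is $h\in\rp\sF$ with $G=\{\tilde h>0\}$ q.e. and $\sigma(\tilde h\otimes\tilde h)<\infty$;
\item[(A2)] $\sigma(\tilde u\otimes\tilde v)\le-\sE(u,v)$ for all $u,v\in\sF^G$ with $u\wedge v=0$.
\end{itemize}
We identify pairs that agree outside an $\sE$-polar set.
\end{definition}

Condition (A2) expresses that killing cannot remove more jumps than $X$ has. The construction of $\sigma$ below is in the spirit of \cite{SV96,ACD}.

\begin{theorem}\label{thm:forms}
For each admissible pair, \eqref{eq:form} is a quasi-regular semi-Dirichlet form. Passing to its semigroup gives a bijection from admissible pairs to the $C_0$-semigroups $S$ on $L^2(E,m)$ with $0\le S_t\le T_t$. The closure of $\sF^{G,\sigma}$ in $\sF$ is $\sF^G$. If $M$ is the exact MF of $S$, then $E_M=G$ q.e., and the subprocess $(X,M)$ is properly associated with \eqref{eq:form}.
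\end{theorem}
\begin{proof}
\emph{Step 1: From a pair to a semigroup.} Put $q(u):=\sigma(|\tilde u|\otimes|\tilde u|)$. For $u,v\in\rp\sF^G$ and $w=u-v$,
\[
(u+v)\otimes(u+v)\le2\,u\otimes u+2\,v\otimes v+w^+\otimes w^-+w^-\otimes w^+ .
\]
The last two terms are $\sigma$-integrable by (A2). Hence $\sF^{G,\sigma}$ is a vector space and an order ideal in $\sF$, and $\sA:=\sE^{G,\sigma}$ is well defined on it. It contains $u\wedge nh$ for $u\in\rp\sF$, so it is dense in $L^2$. By (A2), $\sA(u^+,u^-)\le0$ and $\sA(u^-,u^+)\le0$. Therefore
\begin{gather*}
\sA(u,u)\ge\sA(u^+,u^+)+\sA(u^-,u^-)\ge\tfrac12\sE(u,u),\\
q(u)\le\sA(|u|,|u|)\le\sA(u,u)\le\sE(u,u)+q(u).
\end{gather*}
An $\sA_1$-Cauchy sequence $(v_n)$ thus converges in $\sF$ to some $v\in\sF^G$, and q.e. along a subsequence. Fatou's lemma gives $q(v-v_n)\to0$, so $\sA$ is closed. If $\sA_1(u,u)=\sA_1(v,v)=1$, then
\[
|\sigma(\tilde u\otimes\tilde v)|\le q(|u|+|v|)\le\sA(|u|+|v|,|u|+|v|)\le4 .
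\]
Together with the sector condition for $\sE$, this gives the sector condition for $\sA$. By (F1) and (F2), its semigroup $S$ satisfies $0\le S\le T$. Proposition~\ref{prop:qr} gives quasi-regularity.

\emph{Step 2: From a semigroup to a measure.} Let $S$ be given, with $\sE'$, $b$, $h$ and $G$ as in the preceding subsection. The restrictions to $G$ of all finite Borel quasi-continuous versions of elements of $\sF'$ form a vector lattice, stable under $u\mapsto u\wedge1$. It contains the strictly positive function $\tilde h$ and the indicators of Borel polar sets. It also contains a countable family separating points off a polar set. It therefore generates $\sB(G)$.

By Lemma~\ref{lem:dini}(1), every bounded positive linear functional on $\sF'$ is a Daniell integral on this lattice. By the Daniell--Stone theorem, it is given by a unique measure on $G$, which charges no polar set. In particular, for $v\in\rp\sF'$ there is $\mu_v$ with $b(u,v)=\mu_v(\tilde u)$.

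For $A\in\sB(G)$, the map $v\mapsto\mu_v(1_A\tilde h)$ is additive, positively homogeneous and between $0$ and $b(h,v)$. So it is given in turn by a measure $\nu_A$. By uniqueness, $(A,B)\mapsto\nu_A(1_B\tilde h)$ is a finite positive measure in each variable. On a Lusin space, such a bimeasure extends to a measure on the product \cite[III.74]{DM78}. Dividing this measure by $\tilde h\otimes\tilde h$, we obtain $\sigma$ with
\[
\sigma(1_A\tilde h\otimes\tilde v)=\nu_A(\tilde v)=\mu_v(1_A\tilde h),\qquad v\in\rp\sF'.
\]
Thus $b(u,v)=\sigma(\tilde u\otimes\tilde v)$ on $\sF'$. The marginals of $\sigma$ charge no polar set, since $\mu_h$ and $\nu_G$ do not. Condition (A1) holds.

\emph{Step 3: Admissibility, domain and uniqueness.} If $u,v\in\sF'$ and $u\wedge v=0$, then $\sE'(u,v)\le0$ by (F1). This is (A2) on $\sF'$, and Lemma~\ref{lem:dini}(2) with Fatou's lemma extends it to $\sF^G$. Clearly $\sF'\subset\sF^{G,\sigma}$. Conversely, let $u\in\rp\sF^{G,\sigma}$ and take $z_j$ from Lemma~\ref{lem:dini}(2). Then $\sE'_1(z_j,z_j)\le\sE_1(z_j,z_j)+q(u)$ is bounded, so $u\in\sF'$. The same lemma shows that $\sF'$ is dense in $\sF^G$.

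By (A1), the set $G$ of an admissible pair is, up to polar sets, the smallest set off which all elements of the domain vanish. The measure $\sigma$ is determined by $b$, by the two uses of uniqueness in Step~2. Hence the correspondence is injective.

\emph{Step 4: The subprocess.} Let $f\in L^2$ be bounded, Borel and non-negative, and put $V^M_\alpha f(x):=\bE_x\int_0^\infty e^{-\alpha t}M_tf(X_t)\,dt$. Then
\[
e^{-\alpha s}P_s(U_\alpha f-V^M_\alpha f)(x)=\bE_x\int_s^\infty e^{-\alpha t}(1-M_{t-s}\circ\theta_s)f(X_t)\,dt .
\]
By exactness, $U_\alpha f-V_\alpha^Mf$ is $\alpha$-excessive, so $V^M_\alpha f$ is right continuous along paths. It equals a.e. the resolvent of $S$ applied to $f$, which lies in $\sF'$. By (F3), it agrees q.e. with a quasi-continuous version of that element. It is thus $\sE'$-quasi-continuous, which is the resolvent form of proper association.

The functions $V_1^Mf$ vanish off $E_M$ and span a dense subspace of $\sF'$, so $G\subset E_M$ q.e. For $f>0$ we have $E_M=\{V^M_1f>0\}\subset G$ q.e.
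\end{proof}

For Dirichlet forms, \cite{LY24} describes the domain as $\sF^G\cap L^2(\bar\sigma)$, where $\bar\sigma$ is the mean of the two marginals of $\sigma$. For semi-Dirichlet forms this space can be too small.

\begin{example}\label{ex:marg}
Let $E=\{a_k,b_k:k\ge1\}$ be discrete, with $m(\{a_k\})=k$ and $m(\{b_k\})=1/k$. On $\sF=L^2(m)$, put
\[
\sE(u,v)=(u,v)-\sum_ku(b_k)v(a_k).
\]
This form is bounded, and $\sE(u,u)\ge\frac12\|u\|^2$. Its generator is $Lu(a_k)=-u(a_k)+u(b_k)/k$, $Lu(b_k)=-u(b_k)$, so it is a semi-Dirichlet form. The dominated semigroup $S_t=e^{-t}I$ has form domain $L^2(m)$ and $\sigma=\sum_k\delta_{(b_k,a_k)}$. The function with $u(a_k)=0$ and $u(b_k)=k^{-1/2}$ lies in $L^2(m)$ but not in $L^2(\bar\sigma)$.
\end{example}

\begin{corollary}\label{cor:local}
Suppose that $\sE(u,v)=0$ whenever $u\wedge v=0$. Then the form of every $C_0$-semigroup $S$ with $0\le S\le T$ is $\sE(u,v)+\int\tilde u\tilde v\,d\mu$ on $\sF^G\cap L^2(\mu)$, where $G$ is quasi-open and $\mu$ is smooth for the part of $\sE$ on $G$. If $\sE$ is also symmetric, then $S$ is self-adjoint.
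\end{corollary}
\begin{proof}
By (A2), $\sigma(\tilde w^+\otimes\tilde w^-)=0$ for $w\in\sF^G$. Let $f$ range over the countable separating family in $\rp\sF'$ found in the proof of Proposition~\ref{prop:qr}. Take $w=\pm((f-a)^+-ch)$ with positive rationals $a,c$. Outside a polar set, the sets $\{\tilde w>0\}\times\{\tilde w<0\}$ cover all pairs of distinct points of $G$. So $\sigma$ is a measure $\mu$ on the diagonal. Since $\sF'$ is dense in $\sF^G$, the sets $F_n'$ form a nest for the part on $G$, and $\mu(F'_n)\le n^2\mu(\tilde h^2)<\infty$.
\end{proof}

\section{Application to the Laplacian}\label{sec:lap}

\subsection{Robin boundary conditions}

Let $O\subset\bR^n$ be open. Let $\Delta^D$ and $\Delta^N$ be the generators of the Dirichlet integral on $H^1_0(O)$ and on the closure of $H^1(O)\cap C(\overline O)$ in $H^1(O)$, respectively. The second form is regular on $\overline O$. The semigroups between these two were described in \cite{AW03} and \cite[Theorem~7.3]{LY24} under the assumption that they come from a form. That assumption is unnecessary.

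\begin{corollary}
Let $(S_t)_{t>0}$ be any semigroup of linear operators on $L^2(O)$ with $e^{t\Delta^D}\le S_t\le e^{t\Delta^N}$. Then $S$ is self-adjoint and is generated by a Robin Laplacian whose boundary measure is quasi-admissible in the sense of \cite{LY24}.
\end{corollary}
\begin{proof}
The two bounds give strong continuity at $0$. By Theorem~\ref{thm:forms} and Corollary~\ref{cor:local}, $S$ comes from a symmetric quasi-regular Dirichlet form on $L^2(\overline O)$. Sandwiched quasi-regular Dirichlet forms are of the stated type by \cite[Theorem~7.3]{LY24}.
\end{proof}

\subsection{A converse of the diamagnetic inequality}

Let $X$ be Brownian motion in $\bR^n$ and let $m$ be Lebesgue measure. For a quasi-open set $G$, let $\tau_G$ be its exit time. For a smooth measure $\mu$ of the part on $G$, let $A^\mu$ be the positive continuous additive functional with Revuz measure $\mu$.

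\begin{theorem}\label{thm:dia}
A $C_0$-semigroup $S$ on complex $L^2(\bR^n)$ satisfies $|S_tf|\le e^{t\Delta/2}|f|$ if and only if \eqref{eq:main} holds with a gauge $g$ and
\begin{equation}\label{eq:fki}
M_t=1_{\{t<\tau_G\}}\exp\Big(i\int_0^ta(X_s)\cdot dX_s+i\int_0^tv(X_s)\,ds-A^\mu_t\Big),\quad\bP\text{-a.s.}
\end{equation}
Here $G$ is quasi-open with Lebesgue null complement, $\mu$ is smooth for the part on $G$, and $a:\bR^n\to\bR^n$, $v:\bR^n\to\bR$ are Borel functions with $\int_0^t(|a|^2+|v|)(X_s)\,ds<\infty$ for all $t<\tau_G$, $\bP$-a.s.
\end{theorem}

Formally, $\bar gS_tg$ is generated by $\frac12(\nabla+ia)^2+i(v-\frac12\operatorname{div}a)-\mu$, with a Dirichlet condition off $G$.

\begin{proof}
The right side of \eqref{eq:fki} is a cocycle that tends to $1$ a.s. as $t\downarrow0$. This gives sufficiency.

For necessity, take $N$, $K$, $h$, $u$, $Z$, $g$ and $M$ from the proof of Theorem~\ref{thm:main}. For $f\ge0$, the semigroup of $K$ applied to $f$ lies between $|S_tf|$ and $e^{t\Delta/2}f$, so it is strongly continuous. By Corollary~\ref{cor:local}, the Feynman--Kac formula for smooth measures \cite[\S\S3.3, 5.1]{CF12} and Lemma~\ref{lem:cocycle},
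\[
K_t=e^{-A^\mu_t}1_{\{t<\tau_G\}}
\]
for suitable $G$ and $\mu$. In particular $Z\ne0$ on $[0,\tau_G)$. Since $M_0\in\{0,1\}$ and $K_0=1$, \eqref{eq:gauge} gives $M_t=K_t\sgn(Z_t/Z_0)$.

By \eqref{eq:Z}, \eqref{eq:ZV} and martingale representation, $Z$ is continuous and
\[
dZ_t=\xi_t\cdot dX_t+N_t\,(u-h)(X_t)\,dt,
\]
where $\xi$ is predictable and square integrable on bounded time intervals. Put $w_\eps(x):=\eps^{-1}\bE_x[N_\eps u(X_\eps)(X_\eps-x)]$. The Markov property, It\^o's isometry and the boundedness of the drift give
\[
N_sw_\eps(X_s)=\frac1\eps\,\bE\big[Z_{s+\eps}(X_{s+\eps}-X_s)\mid\cG_s\big]=\frac1\eps\,\bE\Big[\int_s^{s+\eps}\xi_r\,dr\,\Big|\,\cG_s\Big]+O(\sqrt\eps).
\]
On bounded time intervals the right side tends to $\xi_s$ in $L^2(ds\otimes\bP)$. It therefore does so a.e. along a sequence $\eps_k\downarrow0$. Let $w:=\lim_kw_{\eps_k}$ where the limit exists, and $w:=0$ elsewhere. Then $\xi_s=N_sw(X_s)$ a.e. Hence, on $[0,\tau_G)$,
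\[
\frac{dZ_t}{Z_t}=\frac wu(X_t)\cdot dX_t+\Big(1-\frac hu\Big)(X_t)\,dt .
\]
On compact subintervals $Z$ is bounded away from $0$, so the first coefficient is square integrable there and the second is integrable. Solving this linear equation gives \eqref{eq:fki} with
\[
a=\im\frac wu,\qquad v=-\im\Big(\frac hu+\frac{w\cdot w}{2u^2}\Big)
\]
on $\{u\ne0\}$, where $w\cdot w=\sum_jw_j^2$, and with $a=0$, $v=0$ elsewhere.
\end{proof}

\appendix
\section{The range of a planar semimartingale}

L\'evy proved that the range of planar Brownian motion has zero area; see \cite[Chapter~2]{MP10}. We deduce the same for all semimartingales. Write $|C|$ for the area of $C\subset\bR^2$ and $\bD$ for the closed unit disc.

\begin{proposition}\label{prop:area}
Let $Z$ be a c\`adl\`ag semimartingale in $\bR^2$. Almost surely, the closure of $Z([0,T])$ has zero area for every $T<\infty$.
\end{proposition}
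\begin{proof}
Write $Z=Z_0+Z^c+Z^d+A^0$. Here $Z^c$ is a continuous local martingale, $Z^d$ is a purely discontinuous local martingale with bounded jumps, and $A^0$ has finite variation. Change time by the inverse of $t+\operatorname{tr}\langle Z^c\rangle_t$, and localize. We may then assume that $Z^d$ is square integrable and that, on an extension of the probability space, $Z^c=\int\gamma\,dB$, with $B$ a planar Brownian motion and $\gamma$ a matrix process of operator norm at most $1$ \cite[Theorem~3.4.2]{KS91}. Fix an integer $T$.

The martingale $Z^d$ is an $L^2$-limit of martingales of finite variation, namely its compensated partial sums of jumps. Hence, for each $\eta>0$,
\[
Z=Z_0+\int H\,dB+R+A\quad\text{on }[0,T].
\]
Here $H$ is a predictable step process on a dyadic grid with $\|H\|\le1$, $R$ is a martingale with $R_0=0$ and $\bE|R_T|^2\le\eta$, and $A$ has finite variation.

Divide $[0,T]$ into dyadic intervals $I=[s,s+2^{-n}]$, so fine that $H$ has a constant value $H_I$ inside each. For a process $Y$, put $Y^*_I:=\sup_{t\in I}|Y_t-Y_s|$. Let $C_I:=\{B_t-B_s:t\in I\}$ and $r_I:=R_I^*+A_I^*$. Then
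\[
\overline{Z(I)}\subset Z_s+H_IC_I+r_I\bD .
\]
Fix $\eps\in(0,1)$ and put $\rho_I:=\eps B^*_I$. Take a maximal subset of $C_I$ with mutual distances greater than $2\rho_I$, say with $l$ points. Then $l\pi\rho_I^2\le|C_I+\rho_I\bD|$, and $l$ discs of radius $3\rho_I$ cover $H_IC_I+\rho_I\bD$. This bounds the area of $\overline{Z(I)}$ when $r_I\le\rho_I$. When $r_I>\rho_I$, that set lies in a disc of radius $(1+1/\eps)r_I$. In both cases,
\begin{equation}\label{eq:area}
|\overline{Z(I)}|\le9\,|C_I+\rho_I\bD|+c_\eps\big((R^*_I)^2+(A^*_I)^2\big),\qquad c_\eps:=2\pi(1+1/\eps)^2 .
\end{equation}

Fix a path and $\delta>0$. There are finitely many times $t\le T$ at which $A$ jumps by at least $\delta$. The images of the intervals containing such a time shrink to $\{Z_{t-},Z_t\}$, so their total area tends to $0$ as $n\to\infty$. On the other intervals $A^*_I\le2\delta$ for large $n$. The sum of $(A^*_I)^2$ over them is then at most $2\delta$ times the variation of $A$. Summing \eqref{eq:area} over these intervals and letting $\delta\downarrow0$, we obtain
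\[
|\overline{Z([0,T])}|\le\liminf_{n\to\infty}\sum_I\big(9\,|C_I+\rho_I\bD|+c_\eps(R^*_I)^2\big).
\]

By scaling, $\bE|C_I+\rho_I\bD|=2^{-n}\varphi(\eps)$, where $\varphi(\eps):=\bE|C_{[0,1]}+\eps B^*_{[0,1]}\bD|$. By L\'evy's theorem and dominated convergence, $\varphi(\eps)\to0$ as $\eps\downarrow0$. Fatou's lemma and Doob's inequality give
\[
\bE|\overline{Z([0,T])}|\le9T\varphi(\eps)+4c_\eps\eta .
\]
Let $\eta\downarrow0$, and then $\eps\downarrow0$.
\end{proof}

\end{document}
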